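\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[textwidth=6in,textheight=9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Characteristic vectors and definite fillings]{Characteristic vectors\\ and definite fillings of $3$-manifolds}
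\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Owens and Strle from 2003: in a positive definite integral lattice of rank $n$ and
determinant $\delta$, every characteristic vector is congruent modulo $2$ to a vector of norm at most $n-1+\delta$, and
the inequality can be made strict unless the lattice is $\Z^{n-1}\oplus\langle\delta\rangle$.  The same holds for
characteristic covectors.  It follows that if a rational homology sphere $Y$ bounds a smooth negative definite
$4$-manifold with torsion-free first homology, then all its correction terms are at least $(1-|H_1(Y)|)/4$.  When
$\delta$ is a prime power, we find the sharp bound for each discriminant group.  The proofs estimate the sum of the
minimal norms over all classes at once, by means of a determinant of theta series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

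Elkies showed that a positive definite unimodular lattice of rank $n$ has a characteristic vector of norm at most $n$,
and one of smaller norm unless it is $\Z^n$ \cite{Elk}.  Owens and Strle proposed two extensions of this theorem to
lattices of arbitrary determinant \cite[Section~2]{OwS06}.  One asks for a short characteristic covector in some
class, and they later proved it \cite{OwS12}.  The other asks for a short characteristic vector in a prescribed class
(Conjecture~\ref{conj:OS}).  We prove this second conjecture, for all classes of covectors (Theorem~\ref{thm:A}), and
deduce a sharp lower bound for every correction term of a $3$-manifold that bounds a definite $4$-manifold
(Theorem~\ref{thm:B}).  The main step is an inequality for the sum over all classes (Theorem~\ref{thm:C}).  The idea
of passing to this sum is taken from Lee's work on cosmetic crossings \cite{Lee}.

\subsection{Characteristic vectors}\label{subsec:introchar}
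Let $\Lambda\subset\R^n$ be an integral lattice of rank $n\ge1$, with dual lattice $\Lambda^*$.  Its
\emph{discriminant group} is $G=\Lambda^*/\Lambda$, and its \emph{determinant} is $\delta=|G|$.  The \emph{norm} of a
vector $x$ is $|x|^2$, and $\langle a\rangle$ denotes the lattice generated by one vector of norm $a$.  A
\emph{characteristic covector} is an element $\xi\in\Lambda^*$ such that $\ip\xi x\equiv|x|^2\pmod2$ for all
$x\in\Lambda$.  If $\xi$ lies in $\Lambda$, it is a \emph{characteristic vector}.  Up to a change of sign of the form,
the conjecture reads as follows.

\begin{conjecture}[Owens--Strle]\label{conj:OS}
Every characteristic vector of $\Lambda$ is congruent modulo $2\Lambda$ to a vector of norm at most $n-1+\delta$.  This
vector can be chosen of norm less than $n-1+\delta$, unless $\Lambda\cong\Z^{n-1}\oplus\langle\delta\rangle$.
\end{conjecture}

For $\delta=1$ this is the theorem of Elkies.  Owens and Strle gave evidence for their conjectures, including a partial
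result in determinant three \cite{OwS06}.  The theorem of \cite{OwS12} provides a characteristic covector of norm at
most $n-1+1/\delta$.  It is proved by embedding four copies of $\Lambda$ in a unimodular lattice and applying the
theorem of Elkies, which gives no control over the class of the covector.  In determinant two, Golla and Larson studied
the two classes of covectors together \cite{GL}.  To our knowledge, Conjecture~\ref{conj:OS} has remained open.

\begin{theorem}\label{thm:A}
Every characteristic covector of $\Lambda$ is congruent modulo $2\Lambda$ to one of norm at most $n-1+\delta$, and to
one of smaller norm unless $\Lambda\cong\Z^{n-1}\oplus\langle\delta\rangle$.  In particular,
Conjecture~\ref{conj:OS} holds.
\end{theorem}

When $\delta$ is a prime power, the structure of $G$ gives a better bound.  The \emph{elementary divisors} of
$\Lambda$ are the $n$ positive integers $d_1\mid d_2\mid\dots\mid d_n$ with $G\cong\bigoplus_i\Z/d_i$.

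\begin{theorem}\label{thm:P}
Suppose that $\delta$ is a prime power.  Then every characteristic covector of $\Lambda$ is congruent modulo
$2\Lambda$ to one of norm at most $d_1+\dots+d_n$, and to one of smaller norm unless
$\Lambda\cong\langle d_1\rangle\oplus\dots\oplus\langle d_n\rangle$.
\end{theorem}

\subsection{Definite fillings}\label{subsec:introfill}
A \emph{negative definite filling} of a rational homology sphere $Y$ is a smooth, compact, connected, oriented
$4$-manifold $X$ with $\partial X=Y$ whose intersection form is negative definite.  Ozsv\'ath and Szab\'o showed that
short characteristic covectors of this form give lower bounds for the correction terms $d(Y,\ft)$ \cite{OzS03}.  In
this way the theorem of \cite{OwS12} bounds the largest correction term of $Y$ from below.  Our results bound each of
them.

\begin{theorem}\label{thm:B}
Let $X$ be a negative definite filling of a rational homology sphere $Y$, and let $h=|H_1(Y)|$.
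\begin{enumerate}[label=(\alph*)]
\item If $\ft\in\Spinc(Y)$ extends over $X$, which is always the case when $H_1(X)$ is torsion-free, then
\[
d(Y,\ft)\ \ge\ \frac{1-h}4 .
\]
\item If $H_1(X)$ is torsion-free and $H_1(Y)\cong\bigoplus_i\Z/d_i$, where the $d_i$ are powers of one prime, then
$d(Y,\ft)\ge\sum_i(1-d_i)/4$ for every $\ft\in\Spinc(Y)$.
\end{enumerate}
If equality holds for some $\ft$ in either part, then the intersection form of $X$ is diagonalizable over $\Z$.
\end{theorem}

Both bounds are attained, by lens spaces and their connected sums (Example~\ref{ex:lens}).

\subsection{Summing over all classes}\label{subsec:introsum}
For $u\in\R^n$, let $f(u)$ be the smallest norm of a vector in $u+\Lambda$, and put
\[
\Sigma(u)=\sum_{\gamma\in G}f(u+\gamma).
\]
If $w$ is a characteristic covector, then $4\Sigma(w/2)$ is the sum of the minimal norms of all $\delta$ classes of
characteristic covectors modulo $2\Lambda$.  Thus $\Sigma$ is the lattice counterpart of the sum
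\[
S(Y)=\sum_{\ft\in\Spinc(Y)}d(Y,\ft).
\]
Lee used $S(Y)$ to distinguish Dehn surgeries \cite{Lee}.  A homeomorphism permutes the spin$^c$ structures in an
unknown way, so individual correction terms cannot be compared.  Lee therefore adds up the inequalities of Ozsv\'ath and
Szab\'o over a family that meets every spin$^c$ structure exactly once.  The proof of Elkies runs into a similar
obstacle when $\delta>1$: the modular group mixes the theta series of the $\delta$ classes, so that none of them can be
followed on its own.  We use Lee's remedy.  We form a determinant with one column for each class.  Its absolute value is
unaffected by the mixing, and its rate of decay at the cusp is given by $\Sigma$.

\begin{theorem}\label{thm:C}
The mean value of $\Sigma$ on $\R^n/\Lambda$ is at most $\delta(n-1+\delta)/12$.  If $\delta$ is a prime power, it is at
most $\delta(d_1+\dots+d_n)/12$.
\end{theorem}

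To return from the mean to a single class we use an inequality of Magazinov \cite{Mag}, which had been conjectured by
Haviv, Lyubashevsky and Regev \cite{HLR}.  Two further ingredients have earlier sources.  Averages of the logarithm of a
theta function over all characteristics were studied by Autissier \cite{Aut} and by de Jong and Shokrieh \cite{dJS}, who
related them to the second moment of a Voronoi cell.  The case $\delta=1$ of Theorem~\ref{thm:C} is close to their
height formula, and our contribution is the case $\delta>1$.  Wronskians are a standard means of bounding the sum of the
orders of vanishing of a vector-valued modular form \cite{Mas}; ours is taken in the elliptic variable.

\subsection{Further applications}\label{subsec:introfurther}
The method also bounds $S(Y)$ itself.

\begin{theorem}\label{thm:D}
If a rational homology sphere $Y$ with $|H_1(Y)|=h$ has a negative definite filling with torsion-free first homology,
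then $S(Y)\ge-h(h-1)/12$.
\end{theorem}

This is sharp up to the linear term, since the boundary of the disk bundle over $S^2$ with Euler number $-h$ has
$S=-(h-1)(h-2)/12$.  We also obtain restrictions on surgeries that bound definite manifolds
(Corollary~\ref{cor:surgery}) and on the correction terms of quasi-alternating links (Corollary~\ref{cor:QA}).

Section~\ref{sec:background} recalls the relation between lattices and correction terms, and proves Magazinov's
inequality.  Theorem~\ref{thm:C} is proved in Section~\ref{sec:sum}, and the remaining results are deduced from it in
Section~\ref{sec:applications}.

\section{Background}\label{sec:background}

Throughout, $V=\R^n$, and $\Lambda$, $G$, $\delta$, $f$ and $\Sigma$ are as in the introduction.  Homology and
cohomology have integer coefficients.

\subsection{Minimal norms}\label{subsec:norms}
For any lattice $\Gamma\subset V$ of rank $n$, let
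\[
f_\Gamma(u)=\min\{|y|^2:y\in u+\Gamma\},
\]
so that $f=f_\Lambda$.  This function is continuous and $\Gamma$-periodic, and we denote its mean value on $V/\Gamma$ by
$I(\Gamma)$.  The number $I$ is additive under orthogonal sums, $I(\langle a\rangle)=a/12$, and
$I(\Gamma')\le I(\Gamma)$ if $\Gamma\subset\Gamma'$.  The function $\Sigma$ is $\Lambda^*$-periodic, and its mean value
is $\delta I(\Lambda)$.

The map $x\mapsto|x|^2\bmod2$ is a homomorphism on $\Lambda$, so characteristic covectors exist.  We fix one and call
it $w$.  The characteristic covectors are the elements of $w+2\Lambda^*$, and they fall into $\delta$ \emph{classes}
modulo $2\Lambda$.  The smallest norm in the class of $\xi$ is $4f(\xi/2)$, and the sum of these numbers over all
classes is $4\Sigma(w/2)$.

\subsection{Correction terms and negative definite fillings}\label{subsec:dinv}
Let $X$ be a negative definite filling of a rational homology sphere $Y$.  Ozsv\'ath and Szab\'o proved that
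\begin{equation}\label{eq:OzS}
c_1(\fs)^2+b_2(X)\ \le\ 4d(Y,\fs|_Y)\qquad\text{for every }\fs\in\Spinc(X)
\end{equation}
\cite[Theorem~9.6]{OzS03}.  Suppose that $n=b_2(X)\ge1$, and let $\Lambda$ be $H_2(X)/\mathrm{Tors}$ with the negative
of the intersection form.  Then $\Lambda^*=H^2(X)/\mathrm{Tors}$, and the image $\xi_\fs$ of $c_1(\fs)$ in $\Lambda^*$
is a characteristic covector with $c_1(\fs)^2=-|\xi_\fs|^2$.  The following lemma is standard; compare \cite{OwS12}.

\begin{lemma}\label{lem:filling}
\begin{enumerate}[label=(\alph*)]
\item The determinant $\delta$ divides $|H_1(Y)|$.
\item For every $\fs\in\Spinc(X)$ we have $4d(Y,\fs|_Y)\ge n-4f(\xi_\fs/2)$.
\item If $H_1(X)$ is torsion-free, then $G\cong H_1(Y)$, and the rule $\xi_\fs\mapsto\fs|_Y$ induces a bijection from
the set of classes onto $\Spinc(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lefschetz duality, the cohomology sequence of $(X,Y)$ contains
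\[
H_2(X)\xrightarrow{\ j\ }H^2(X)\longrightarrow H^2(Y)\longrightarrow H_1(X).
\]
The cokernel of $j$ embeds in $H^2(Y)\cong H_1(Y)$ and maps onto $G$, which gives~(a).  For $x\in H_2(X)$, the
spin$^c$ structures $\fs$ and $\fs+j(x)$ have the same restriction to $Y$, and their first Chern classes differ by
$2j(x)$.  Applying~\eqref{eq:OzS} to all of them gives~(b).  If $H_1(X)$ is torsion-free, then so is $H^2(X)$, and the
last map of the sequence vanishes because $H^2(Y)$ is finite.  Hence $H^2(Y)\cong G$.  Moreover, $\fs\mapsto\xi_\fs$ is
then a bijection onto the characteristic covectors, the restriction to $Y$ is surjective, and its fibres are the orbits
of $j(H_2(X))$.  This gives~(c).
\end{proof}

\subsection{From the mean to a single coset}\label{subsec:magazinov}
The next result is due to Magazinov \cite{Mag}.  We include a proof, of which we shall need a variant in
Section~\ref{subsec:S}.

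\begin{proposition}[Magazinov]\label{prop:mag}
For every $u\in V$ we have $f(u)\le3I(\Lambda)$.  If equality holds for some $u$, then $\Lambda$ has an orthogonal
basis.
\end{proposition}

\begin{proof}
For $x\in V$, let $a$ and $b$ be shortest vectors of $x+u+\Lambda$ and $x+\Lambda$.  Then $a-b\in u+\Lambda$ and
$a+b\in2x+u+\Lambda$, so
\begin{equation}\label{eq:par}
2f(x+u)+2f(x)=|a-b|^2+|a+b|^2\ \ge\ f(u)+f(2x+u).
\end{equation}
The map $x\mapsto2x+u$ preserves the Haar measure of $V/\Lambda$.  Taking the mean over $x$ gives
$4I(\Lambda)\ge f(u)+I(\Lambda)$.

Suppose that $f(u)=3I(\Lambda)$.  By continuity, \eqref{eq:par} is an equality for every $x$.  Let $M$ be the set of
shortest vectors of $u+\Lambda$.  Given $z\in u+\Lambda$, take $x=-z/2$.  Then $2x+u\in\Lambda$, so equality forces
$a+b=0$ and $a-b\in M$, where $a-b=-2b\in z+2\Lambda$.  Thus $M$ meets each coset of $2\Lambda$ in $u+\Lambda$.  It does
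so only once, because the midpoint of two vectors of $M$ in the same coset would be a shorter vector of $u+\Lambda$.
For $c\in\Lambda/2\Lambda$, let $m_c$ be the element of $M$ in $u+c$.

The difference $m_c-m_{c'}$ is a shortest vector of the coset $c+c'$.  Indeed, if $x$ were a shorter one, the two
vectors $(m_c+m_{c'}\pm x)/2$ would lie in $u+\Lambda$, and their norms would add up to less than $2f(u)$.  Hence
$\ip{m_c}{m_{c'}}=f(u)-|m_c-m_{c'}|^2/2$ depends only on $c+c'$.  It follows that the vectors
$g_\chi=2^{-n}\sum_c\chi(c)m_c$, indexed by the characters $\chi\colon\Lambda/2\Lambda\to\{\pm1\}$, are mutually
orthogonal, so at most $n$ of them are nonzero.  Since $m_c=\sum_\chi\chi(c)g_\chi$ takes $2^n$ different values, there
are exactly $n$ nonzero ones, say $g_1,\dots,g_n$, and $M=\{\pm g_1\pm\dots\pm g_n\}$.

Let $\Lambda'\subset\Lambda$ be generated by $2g_1,\dots,2g_n$.  Every coset of $\Lambda'$ in $u+\Lambda$ contains a
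vector $\sum_is_ig_i$ with all $|s_i|\le1$.  This vector has norm at most $f(u)$, so it lies in $M$.  As $M$ is
contained in one coset of $\Lambda'$, we conclude that $\Lambda=\Lambda'$.
\end{proof}

\section{The sum over all classes}\label{sec:sum}

Let $\ell_1,\dots,\ell_r$ be real linear forms on $V$.  For a vector $a=(a_1,\dots,a_r)$ of nonnegative integers, put
\[
p_a=\ell_1^{a_1}\cdots\ell_r^{a_r}\qquad\text{and}\qquad|a|=a_1+\dots+a_r .
\]
We order such vectors coordinatewise.  A set $\cA$ of $\delta$ such vectors, together with the forms $\ell_i$, is an
\emph{interpolating system} for $\Lambda$ if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item If $a\in\cA$ and $0\le a'\le a$, then $a'\in\cA$.
\item For every $u\in V$ and every choice of vectors $y_\gamma\in u+\gamma+\Lambda$, one for each $\gamma\in G$, the
square matrix $\bigl(p_a(y_\gamma)\bigr)_{a\in\cA,\,\gamma\in G}$ is nonsingular.
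\end{enumerate}
The \emph{degree} of the system is $D=\sum_{a\in\cA}|a|$.  We shall prove the following more general form of
Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:sum}
If $\Lambda$ has an interpolating system of degree $D$, then
\[
\delta I(\Lambda)\ \le\ \frac{\delta n}{12}+\frac D6 .
\]
\end{theorem}

\subsection{Interpolating systems}\label{subsec:systems}
Theorem~\ref{thm:C} follows from Theorem~\ref{thm:sum} and the next lemma, because the mean value of $\Sigma$ is
$\delta I(\Lambda)$.

\begin{lemma}\label{lem:systems}
\begin{enumerate}[label=(\alph*)]
\item Every $\Lambda$ has an interpolating system of degree $\delta(\delta-1)/2$.
\item If $\delta$ is a power of a prime $p$, then $\Lambda$ has an interpolating system of degree
$\delta\sum_i(d_i-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $r=1$ and $\cA=\{0,1,\dots,\delta-1\}$, and choose $\ell_1$ to be injective on the countable set $\Lambda^*$.
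The differences of the $y_\gamma$ are nonzero elements of $\Lambda^*$, so the numbers $\ell_1(y_\gamma)$ are distinct.
The matrix in~(ii) is their Vandermonde matrix.

(b) Choose a basis $b_1,\dots,b_n$ of $\Lambda^*$ such that $d_1b_1,\dots,d_nb_n$ is a basis of $\Lambda$.  Let
$\ell_1,\dots,\ell_n$ be the coordinates with respect to $b_1,\dots,b_n$, and let $\cA$ consist of all $a$ with
$0\le a_i<d_i$.  This set satisfies~(i) and has the stated degree.  Given $u$, the polynomials
\[
q_a(y)=\prod_{i=1}^n\binom{\ell_i(y-u)}{a_i}\qquad(a\in\cA)
\]
span the same space as the $p_a$, and they take integer values on $u+\Lambda^*$.  If $d$ is a power of $p$, then
$(1+t)^{m+d}=(1+t)^m(1+t^d)$ in $\mathbb F_p[[t]]$ for all $m\in\Z$.  Hence, for $0\le j<d$, the residue of $\binom mj$
modulo $p$ depends only on $m$ modulo $d$.  As $\gamma$ runs over $G$, the vector $(\ell_i(y_\gamma-u))_i$ runs over a
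set of representatives of $\bigoplus_i\Z/d_i$.  Up to the order of its columns, the matrix $(q_a(y_\gamma))$ is therefore
congruent modulo $p$ to the tensor product of the unitriangular matrices $\bigl(\binom mj\bigr)_{0\le j,m<d_i}$.  In
particular, it is nonsingular.
\end{proof}

\subsection{The theta determinant}\label{subsec:theta}
Fix an interpolating system of degree $D$, and let
\[
k=\frac{\delta n}2+D .
\]
For $u,v\in V$, $a\in\cA$, $\gamma\in G$, and $\tau$ in the upper half-plane $\HH$, define
\[
\theta_{a,\gamma}[u,v](\tau)=\sum_{y\in u+\gamma+\Lambda}p_a(y)\,e^{\pi i\tau|y|^2+2\pi i\ip yv}.
\]
Let $\Theta[u,v]$ be the $\delta\times\delta$ matrix of these holomorphic functions, with rows indexed by $\cA$ and
columns by $G$, and let $W[u,v]=\det\Theta[u,v]$.

\begin{lemma}\label{lem:modular}
\begin{enumerate}[label=(\alph*)]
\item The function $|W[u,v]|$ depends only on the cosets $u+\Lambda^*$ and $v+\Lambda^*$.
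\item $|W[u,v](\tau+1)|=|W[u,\,u+v+w/2](\tau)|$.
\item $|W[u,v](-1/\tau)|=|\tau|^k\,|W[-v,u](\tau)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $\lambda\in\Lambda^*$ to $u$ permutes the columns.  Adding $\lambda$ to $v$ multiplies each column by a
number of absolute value one, since $e^{2\pi i\ip y\lambda}$ is constant on each coset of $\Lambda$.

(b) For $y\in u+\Lambda^*$ and $x\in\Lambda$,
\[
|y+x|^2-|y|^2=2\ip yx+|x|^2\equiv2\ip{u+w/2}x\pmod 2 .
\]
Hence $e^{\pi i|y|^2-2\pi i\ip y{u+w/2}}$ is constant on each coset $u+\gamma+\Lambda$.  So each column of
$\Theta[u,v](\tau+1)$ is the corresponding column of $\Theta[u,u+v+w/2](\tau)$ times a number of absolute value one.

(c) We use the Fourier transform $\widehat F(z)=\int_VF(y)e^{-2\pi i\ip yz}\,dy$.  The transform of
$e^{-\pi i|y|^2/\tau}$ is $(\tau/i)^{n/2}e^{\pi i\tau|z|^2}$.  Multiplying $F$ by $\ell_j$ amounts to applying
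$-(2\pi i)^{-1}\partial_j$ to $\widehat F$, where $\partial_j$ is the derivative along the vector dual to $\ell_j$.  For a
polynomial $P$,
\[
-\frac{\partial_j}{2\pi i}\bigl(P\,e^{\pi i\tau|z|^2}\bigr)
=\Bigl(-\tau\ell_jP-\frac{\partial_jP}{2\pi i}\Bigr)e^{\pi i\tau|z|^2},
\]
and each $\partial_j\ell_m$ is a constant.  By induction on $|a|$, the transform of $p_a(y)e^{-\pi i|y|^2/\tau}$ is
$(\tau/i)^{n/2}P_a(z)e^{\pi i\tau|z|^2}$, where
\[
P_a=\sum_{a'\le a}T_{a,a'}\,p_{a'},\qquad T_{a,a}=(-\tau)^{|a|},
\]
with coefficients depending on $\tau$.  By~(i), the $T_{a,a'}$ form a triangular matrix $T$ indexed by $\cA$, and
$|\det T|=|\tau|^D$.

The lattice $\Lambda$ has covolume $\delta^{1/2}$, so Poisson summation gives
\[
\theta_{a,\gamma}[u,v](-1/\tau)=(\tau/i)^{n/2}\delta^{-1/2}\sum_{z\in\Lambda^*}
P_a(z-v)\,e^{\pi i\tau|z-v|^2}e^{2\pi i\ip z{u+\gamma}} .
\]
We split this sum according to the coset $\gamma'\in G$ of $z$, and we substitute $y=z-v$.  The result is
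\[
\Theta[u,v](-1/\tau)=(\tau/i)^{n/2}e^{2\pi i\ip uv}\;T\;\Theta[-v,u](\tau)\;U,
\qquad U_{\gamma',\gamma}=\delta^{-1/2}e^{2\pi i\ip{\gamma'}\gamma}.
\]
The pairing $G\times G\to\mathbb Q/\Z$ is nondegenerate, so $U$ is unitary.  Taking determinants proves~(c).
\end{proof}

We call $u\in V$ \emph{regular} if each coset $u+\gamma+\Lambda$ has only one shortest vector.  This condition depends
only on $u+\Lambda^*$.

\begin{lemma}\label{lem:cusp}
Let $u,v\in V$.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that $|W[u,v](\tau)|\le Ce^{-\pi t\Sigma(u)}$ whenever
$t=\operatorname{Im}\tau\ge1$.
\item If $u$ is regular, then $W[u,v]$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge1$,
\[
e^{\pi tf(u+\gamma)}\,|\theta_{a,\gamma}[u,v](\tau)|\ \le\ \sum_{y\in u+\gamma+\Lambda}|p_a(y)|\,
e^{-\pi(|y|^2-f(u+\gamma))}<\infty .
\]
Each term of the determinant contains exactly one entry from each column, and~(a) follows.  Suppose that $u$ is regular,
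and let $y_\gamma$ be the shortest vector of $u+\gamma+\Lambda$.  By dominated convergence,
$e^{\pi tf(u+\gamma)}\theta_{a,\gamma}[u,v](it)$ tends to $p_a(y_\gamma)e^{2\pi i\ip{y_\gamma}v}$ as $t\to\infty$.
Hence $e^{\pi t\Sigma(u)}|W[u,v](it)|$ tends to $|\det(p_a(y_\gamma))|$, which is nonzero by~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}\label{subsec:proof}
Let $N$ be a positive even integer, and let $E=\frac1N\Lambda^*/\Lambda^*$.  This group has $N^n$ elements and contains
the coset of $w/2$.  We choose a representative in $V$ for each element of $E$, and we put
\[
\Omega=\{(u,v)\in E\times E:W[u,v]\text{ is not identically zero}\}.
\]
The maps $(u,v)\mapsto(u,u+v+w/2)$ and $(u,v)\mapsto(-v,u)$ are permutations of $E\times E$, and by
Lemma~\ref{lem:modular} they preserve $\Omega$.

The Dedekind eta function has no zeros in $\HH$.  It satisfies $|\eta(\tau+1)|=|\eta(\tau)|$ and
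$|\eta(-1/\tau)|=|\tau|^{1/2}|\eta(\tau)|$, and $|\eta(\tau)|e^{\pi t/12}$ tends to $1$ uniformly as
$t=\operatorname{Im}\tau\to\infty$.  Since $2k$ is an integer,
\[
\Phi(\tau)=\prod_{(u,v)\in\Omega}\frac{W[u,v](\tau)}{\eta(\tau)^{2k}}
\]
is a holomorphic function on $\HH$, and it is not identically zero.  By Lemma~\ref{lem:modular}, $|\Phi|$ is invariant
under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$, hence under $\mathrm{SL}_2(\Z)$.  By Lemma~\ref{lem:cusp}(a), there
is a constant $C$ with
\[
|\Phi(\tau)|\ \le\ C\exp\Bigl(\pi t\sum_{(u,v)\in\Omega}\bigl(k/6-\Sigma(u)\bigr)\Bigr)\qquad(t\ge1).
\]
Suppose that the sum on the right is negative.  Then $|\Phi|$ tends to zero at the cusp of the standard fundamental
domain, so it attains its maximum on $\HH$.  By the maximum principle $\Phi$ is constant, and therefore zero, which is a
contradiction.  Hence
\[
\sum_{(u,v)\in\Omega}\Sigma(u)\ \le\ \frac k6\,|\Omega|\ \le\ \frac k6\,N^{2n}.
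\]
By Lemma~\ref{lem:cusp}(b), $\Omega$ contains every pair $(u,v)$ with $u$ regular.  Since $\Sigma\ge0$, we obtain
\begin{equation}\label{eq:riemann}
\frac1{N^n}\sum_{u\in E\text{ regular}}\Sigma(u)\ \le\ \frac k6 .
\end{equation}
A point $u$ that is not regular satisfies $|u+\lambda|^2=|u+\lambda'|^2\le\max f$ for some distinct
$\lambda,\lambda'\in\Lambda^*$.  In a bounded fundamental domain for $\Lambda^*$, such points lie on finitely many
affine hyperplanes, so only $O(N^{n-1})$ elements of $E$ fail to be regular.  As $\Sigma$ is continuous, the left side
of~\eqref{eq:riemann} tends to its mean value $\delta I(\Lambda)$ as $N\to\infty$.  Therefore
$\delta I(\Lambda)\le k/6=\delta n/12+D/6$.\qed

\subsection{Examples}\label{subsec:examples}
Both parts of Theorem~\ref{thm:C} are sharp, and so are their consequences.

\begin{example}\label{ex:diagonal}
Let $\Lambda=\langle a_1\rangle\oplus\dots\oplus\langle a_n\rangle$, with orthogonal basis $e_1,\dots,e_n$.  Then
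$12I(\Lambda)=a_1+\dots+a_n$.  The vector $e_1+\dots+e_n$ is characteristic and is a shortest vector in its class, and
its norm is also $a_1+\dots+a_n$.  Hence $\Z^{n-1}\oplus\langle\delta\rangle$ attains the bounds $n-1+\delta$ in
Theorems~\ref{thm:A} and~\ref{thm:C}, and $\bigoplus_i\langle d_i\rangle$ attains the bounds $\sum_id_i$ in
Theorems~\ref{thm:P} and~\ref{thm:C}.
\end{example}

\begin{example}\label{ex:lens}
The disk bundle over $S^2$ with Euler number $-h$ is a simply connected negative definite filling of the lens space
$S^3_{-h}(U)$, where $U$ is the unknot.  By \cite[Proposition~4.8]{OzS03}, the correction terms of this lens space are
\begin{equation}\label{eq:lens}
\frac14-\frac{(h-2i)^2}{4h}\qquad(0\le i<h).
\end{equation}
The value for $i=0$ is $(1-h)/4$, so Theorem~\ref{thm:B}(a) is sharp for every $h$.  Correction terms are additive under
connected sums \cite[Theorem~4.3]{OzS03}, so boundary connected sums of these disk bundles show that
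Theorem~\ref{thm:B}(b) is sharp for every group to which it applies.  The numbers~\eqref{eq:lens} add up to
$-(h-1)(h-2)/12$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Short vectors in a prescribed class}\label{subsec:classes}
The argument does not use that the class is characteristic, so we state the result for an arbitrary coset.

\begin{theorem}\label{thm:coset}
Let $u\in V$.
\begin{enumerate}[label=(\alph*)]
\item We have $4f(u)\le n-1+\delta$, with equality only if $\Lambda\cong\Z^{n-1}\oplus\langle\delta\rangle$.
\item If $\delta$ is a prime power, then $4f(u)\le d_1+\dots+d_n$, with equality only if
$\Lambda\cong\bigoplus_i\langle d_i\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:mag} gives $4f(u)\le12I(\Lambda)$, and Theorem~\ref{thm:C} bounds $12I(\Lambda)$ by the right-hand
sides.  Suppose that equality holds in~(a) or~(b).  Then $f(u)=3I(\Lambda)$, so
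$\Lambda\cong\bigoplus_i\langle a_i\rangle$ for positive integers $a_i$ with product $\delta$, and
$12I(\Lambda)=\sum_ia_i$.  In case~(a) we obtain
\[
1+\sum_i(a_i-1)=\prod_i\bigl(1+(a_i-1)\bigr).
\]
Expanding the product shows that at most one of the numbers $a_i-1$ is nonzero.  In case~(b), the $a_i$ are powers of one
prime and $G\cong\bigoplus_i\Z/a_i$, so they are the elementary divisors.
\end{proof}

For a characteristic covector $\xi$, the smallest norm in $\xi+2\Lambda$ is $4f(\xi/2)$.  Thus
Theorem~\ref{thm:coset} contains Theorems~\ref{thm:A} and~\ref{thm:P}.

\begin{remark}
In geometric terms, Theorem~\ref{thm:coset}(a) says that the covering radius of $\Lambda$ is at most
$\frac12\sqrt{n-1+\delta}$.  Integrality is needed here: for small $\varepsilon>0$, the lattice
$\langle\varepsilon\rangle\oplus\langle1/\varepsilon\rangle$ has determinant one and large covering radius.  We do not
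know whether part~(b) holds when $\delta$ has more than one prime factor.
\end{remark}

\subsection{Correction terms}\label{subsec:S}
We now prove the two theorems on definite fillings.  If $b_2(X)=0$, then~\eqref{eq:OzS} shows that $d(Y,\ft)\ge0$ for
every $\ft$ that extends over $X$; if moreover $H_1(X)$ is torsion-free, then $h=1$.  Both theorems are then immediate.
So we assume that $b_2(X)\ge1$, and we let $\Lambda$ be the lattice of Section~\ref{subsec:dinv}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\ft=\fs|_Y$.  By Lemma~\ref{lem:filling} and Theorem~\ref{thm:coset}(a),
\[
4d(Y,\ft)\ \ge\ n-4f(\xi_\fs/2)\ \ge\ 1-\delta\ \ge\ 1-h .
\]
If $H_1(X)$ is torsion-free, then every $\ft$ extends and $G\cong H_1(Y)$, by Lemma~\ref{lem:filling}(c).  In the
situation of part~(b), the elementary divisors of $\Lambda$ therefore agree with the given numbers $d_i$, apart from terms
equal to one, and Theorem~\ref{thm:coset}(b) gives $4d(Y,\ft)\ge\sum_i(1-d_i)$.  Equality in either bound implies
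equality in Theorem~\ref{thm:coset}, so that $\Lambda$ has an orthogonal basis.
\end{proof}

For Theorem~\ref{thm:D} we need to bound $\Sigma$ at a given point.

\begin{proposition}\label{prop:Sigma}
For every $u\in V$ we have $\Sigma(u)\le\delta(3n+\delta-1)/12$.
\end{proposition}

\begin{proof}
Fix $x\in V$.  Let $b$ be a shortest vector of $x+\Lambda^*$, and for $\gamma\in G$ let $a_\gamma$ be a shortest vector
of $x+u+\gamma+\Lambda$.  As $\gamma$ runs over $G$, the vectors $a_\gamma-b$ meet each coset of $\Lambda$ in
$u+\Lambda^*$ exactly once, and the vectors $a_\gamma+b$ meet each coset of $\Lambda$ in $2x+u+\Lambda^*$ exactly once.
Summing the parallelogram identity over $\gamma$ therefore gives
\[
2\Sigma(x+u)+2\delta f_{\Lambda^*}(x)\ \ge\ \Sigma(u)+\Sigma(2x+u).
\]
Taking the mean over $x$, we find that $\Sigma(u)\le\delta I(\Lambda)+2\delta I(\Lambda^*)$.

By \cite[Proposition~3.1]{OwS12}, the orthogonal sum $\Lambda^{\oplus4}$ is contained in a unimodular integral lattice
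$\Gamma$ of rank $4n$.  Then $\Gamma\subset(\Lambda^*)^{\oplus4}$, so Theorem~\ref{thm:C}, applied to $\Gamma$, gives
$4I(\Lambda^*)\le I(\Gamma)\le4n/12$.  Since $I(\Lambda)\le(n-1+\delta)/12$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:filling}(c), $\delta=h$, and the classes of characteristic covectors correspond bijectively to the
spin$^c$ structures on $Y$.  We add the inequalities of Lemma~\ref{lem:filling}(b) over all classes and apply
Proposition~\ref{prop:Sigma}:
\[
4S(Y)\ \ge\ hn-4\Sigma(w/2)\ \ge\ hn-\frac{h(3n+h-1)}3=-\frac{h(h-1)}3 .\qedhere
\]
\end{proof}

\subsection{Surgeries and branched double covers}\label{subsec:surgery}
A knot $K\subset S^3$ determines a nonincreasing sequence of nonnegative integers $V_i=V_i(K)$, $i\ge0$, such that for
every integer $m>0$, with a suitable labeling of the spin$^c$ structures,
\begin{equation}\label{eq:NW}
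d(S^3_m(K),i)=\frac{(m-2i)^2}{4m}-\frac14-2\max(V_i,V_{m-i})\qquad(0\le i<m)
\end{equation}
\cite[Proposition~1.6]{NW}.

\begin{corollary}\label{cor:surgery}
Let $m>0$.  If $S^3_m(K)$ has a negative definite filling with torsion-free first homology, then
\[
m\ \ge\ 4V_0+1\qquad\text{and}\qquad(m-1)^2\ \ge\ 12\sum_{i=0}^{m-1}\max(V_i,V_{m-i}).
\]
\end{corollary}

\begin{proof}
For $i=0$, Theorem~\ref{thm:B}(a) and~\eqref{eq:NW} give $(m-1)/4-2V_0\ge(1-m)/4$.  Summing~\eqref{eq:NW} and applying
Theorem~\ref{thm:D} gives
\[
\frac{(m-1)(m-2)}{12}-2\sum_{i=0}^{m-1}\max(V_i,V_{m-i})\ \ge\ -\frac{m(m-1)}{12}.\qedhere
\]
\end{proof}

The first inequality is an equality for $5$-surgery on the right-handed trefoil, which has $V_0=1$ and yields the lens
space $S^3_{-5}(U)$.

\begin{corollary}\label{cor:QA}
Let $Y$ be the branched double cover of a quasi-alternating link $L$.  Then $|d(Y,\ft)|\le(\det L-1)/4$ for every
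$\ft\in\Spinc(Y)$.
\end{corollary}

\begin{proof}
The branched double cover of a quasi-alternating link has a negative definite filling with trivial first homology
\cite[proof of Lemma~3.6]{OzS05}.  The mirror image of $L$ is also quasi-alternating, so both $Y$ and $-Y$ have such
fillings.  Since $|H_1(Y)|=\det L$ and $d(-Y,\ft)=-d(Y,\ft)$ \cite[Proposition~4.2]{OzS03}, the claim follows from
Theorem~\ref{thm:B}(a).
\end{proof}

By Example~\ref{ex:lens}, this bound is attained by the torus links $T(2,h)$.

\end{document}
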